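\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\GD}{\mathcal{G}}
\newcommand{\GR}{G^{\diamond}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Ising model on isoradial graphs via dimers:\\ locality property in arbitrary genus}
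\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Ising models on isoradial graphs whose coupling constants come from a centrally symmetric circular domain with $g$ holes. For $g=0$ and $g=1$ these are Baxter's critical and elliptic $Z$-invariant models. As $g$ varies, they include every periodic ferromagnetic Ising model on an isoradial graph. Our main result is a local formula for the inverse Kasteleyn matrix of the associated dimer model. It extends the formulas of \cite{BdT,BdTR} to all genera, and requires neither periodicity nor any bound on the angles of the graph. We prove asymptotics that are uniform in the angles, and deduce that the formula describes the limit of every finite planar approximation of the model. As a corollary, the free and wired FK-Ising measures of these models coincide on every isoradial graph.
\end{abstract}

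\section{Introduction}

Fisher's correspondence \cite{Fisher} turns the Ising model on a planar graph $G$ into a dimer model on a decorated graph $\GD$. Its local statistics are Pfaffians of an inverse of the {\em Kasteleyn matrix} $K$. For the critical $Z$-invariant Ising model \cite{Baxter}, Boutillier and de Tili\`ere \cite{BdT} found an inverse whose coefficient $K^{-1}_{x,y}$ only depends on a path from $y$ to $x$. With Raschel \cite{BdTR}, they extended this {\em local} formula to Baxter's elliptic coupling constants. These are the models of genus $0$ and $1$, and both papers assume that the rhombi of the isoradial graph are uniformly non-degenerate. In this paper we remove both restrictions.

We let $G$ be the isoradial graph of an arbitrary locally finite rhombus tiling of the plane. The elliptic modulus is replaced by a pair $(D,t)$. Here $D$ is the unit disc with $g\geq0$ round holes, symmetric under $\lambda\mapsto-\lambda$, and $t$ assigns a phase to each hole. These data define positive coupling constants on $G$ by Equation \eqref{eq:J}, which we call {\em coupling constants of genus $g$}. Our main result is the following; the notation is defined in Section \ref{sec:formula}.

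\begin{thm}\label{thm:main}
For every isoradial graph and all coupling constants of genus $g$, the matrix
\begin{equation}\label{eq:main}
K^{-1}_{x,y}=\frac1\pi\Im\int_o^{d_{x,y}}f_x(\lambda)f_y(-\lambda)\Exp_{\xb,\yb}(\lambda)\,\ud\lambda+C_{x,y}
\end{equation}
is an antisymmetric inverse of $K$. It is the only inverse whose columns tend to $0$ at infinity.
\end{thm}

The function $f_x$ is a Szeg\H{o} kernel of $D$, or a difference of two, and $\Exp$ is a discrete exponential function. The integral runs from the center $o$ of $D$ to a point $d_{x,y}$ of the unit circle, which points from $x$ towards $y$. The constant $C_{x,y}$ is $0$ or $\pm\frac14$. Let us comment on this statement.

\begin{enumerate}
\item For $g=0$, Equation \eqref{eq:main} is the formula of \cite{BdT}, with the contour collapsed onto a half-line. For $g=1$, the coupling constants are those of \cite{BdTR}.
\item The coefficients decay exponentially when $g$ is odd, and have a leading term of order $1/|\xb-\yb|$ when $g$ is even (Theorem \ref{thm:asympt}). The constants depend on $D$ only. In particular they are uniform in the angles, which the estimates of \cite{BdT,BdTR} are not.
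\item The closest work in higher genus is by Boutillier, Cimasoni and de Tili\`ere \cite{BCdT}. They give local inverses for {\em bipartite} dimer models with Fock's weights \cite{Fock}, and Gibbs measures in the periodic case or under an additional assumption. Our path of integration is modeled on theirs. George \cite{George} characterized the spectral data of periodic Ising models, and our symmetry condition on $t$ is a version of his Prym condition. De Tili\`ere and Rey \cite{dTR} classified the periodic models of genus $1$, frustrated ones included.
\item As in \cite{Kenyon,BdT}, the proof integrates a family of functions in the kernel of $K$. The construction of angular sectors in \cite{BdT} is replaced by a short argument based on the monotonicity of train-tracks.
\end{enumerate}

The next result identifies the measure described by \eqref{eq:main}. See Theorem \ref{thm:measure} for the precise statement.

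\begin{thm}\label{thm:measure_intro}
The Pfaffians of $K^{-1}$ define a Gibbs measure on dimer configurations of $\GD$. It is the limit of the Boltzmann measures along every sequence of finite planar ferromagnetic Ising models converging locally to the model on $G$. In particular, the free and wired FK-Ising measures on $G$ coincide.
\end{thm}

In \cite{BdT,BdTR}, the measure on a non-periodic graph is built from periodic completions of finite pieces, and is not identified with a limit on $G$ itself. For $g=0$, the last assertion is the case $q=2$ of the uniqueness that Hansen and Manolescu \cite[Section 2.4]{HM} expect for critical random-cluster models on all isoradial graphs. The crossing estimates of Mahfouf \cite{Mahfouf} allow unbounded angles, but keep a quantitative non-degeneracy assumption. We only assume that the rhombi tile the plane, and Section \ref{sec:sharp} shows that this cannot be dropped. We do not determine the magnetization, and we do not claim that the dimer model has no other Gibbs measure.

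Finally, our family contains all periodic models, at all temperatures.

\begin{thm}\label{thm:periodic}
Let $G$ be a $\ZZ^2$-periodic isoradial graph with arbitrary positive periodic coupling constants. Then, for a suitable periodic isoradial embedding of $G$, these are coupling constants of genus $g$ for some $g$.
\end{thm}

Thus Theorem \ref{thm:main} applies, for instance, to the square lattice with any periodic ferromagnetic interaction. Theorem \ref{thm:periodic} is in the spirit of \cite{George}, and is deduced from \cite{BCdT}. It is not used elsewhere in the paper.

\medskip
\noindent{\bf Outline of the paper}
\begin{description}
\item[Section \ref{sec:model}:] Definition of the Ising model of genus $g$.
\item[Section \ref{sec:fisher}:] Fisher's correspondence.
\item[Section \ref{sec:kast}:] The Kasteleyn matrix, its kernel, the local formula and its asymptotics.
\item[Section \ref{sec:gibbs}:] The Gibbs measure.
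\item[Section \ref{sec:proof}:] Proof that \eqref{eq:main} is an antisymmetric inverse.
\item[Section \ref{sec:proof2}:] Proof of the asymptotics and of uniqueness.
\item[Appendix \ref{app}:] Proof of Theorem \ref{thm:periodic}.
\end{description}

\section{The Ising model of genus $g$}\label{sec:model}

On a finite graph with coupling constants $J_e>0$, the Ising model gives to $\sigma\in\{\pm1\}^V$ a probability proportional to $\exp\sum_e J_e\sigma_e$, where $\sigma_e$ is the product of the spins at the ends of $e$. We now define the graphs and coupling constants of this paper.

\subsection{Isoradial graphs and train-tracks}

Let $\GR$ be a locally finite, edge-to-edge tiling of the plane by rhombi of side $1$. It is bipartite. The {\em isoradial graph} $G$ consists of the vertices of one color, written in boldface, and of the diagonals joining them. The rhombus containing an edge $e$ has angle $2\theta_e\in(0,\pi)$ at the ends of $e$.

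A {\em train-track} is a maximal chain of rhombi glued along opposite sides, which we call its {\em rungs}. The rhombi are stacked monotonically in the direction perpendicular to the rungs, so a train-track does not cross itself \cite{KeS}. An {\em oriented} train-track $T$ comes with one of the two unit vectors $\alpha_T$ parallel to its rungs, and $\overline T$ denotes the opposite orientation.

Let $h_T$ be the continuous function on the plane, affine on each rhombus, which increases from $0$ to $1$ along each rung of $T$ in the direction $\alpha_T$, and is constant along all other edges. It equals $0$ or $1$ on each rhombus outside $T$, and $h_{\overline T}=1-h_T$. We shall often use that
\begin{equation}\label{eq:mono}
h_T\text{ is non-decreasing along every line directed by }\alpha_T.
\end{equation}
For points $p,p'$ of the plane, set $m_T(p,p')=\max(h_T(p)-h_T(p'),0)$. Then $p-p'=\sum_T m_T(p,p')\alpha_T$, and the sum is finite.

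\subsection{Exponential functions and Szeg\H{o} kernels}

Let $D$ be the open unit disc with $g$ disjoint closed discs removed, and assume $D=-D$. Let $A_0$ be the unit circle and $A_1,\dots,A_g$ the {\em inner} circles. If $g$ is even, then $0\in D$, and we set $o=0$. If $g$ is odd, one inner circle is centered at $0$. We call it the {\em central} circle and let $o$ be any of its points. From now on, $C$ and $\kappa$ denote positive constants depending on $D$ only, unless otherwise stated.

We use the classical {\em modified Dirichlet problem} \cite{Musk}: for $u$ real-analytic on $\partial D$, there is a function $r$ holomorphic near $\overline D$, unique up to a real constant, such that $\Im r-u$ vanishes on $A_0$ and is constant on each inner circle. Hence for $\alpha\in A_0$ there is a unique odd function
\[
\ell_\alpha(\lambda)=\log\frac{\alpha+\lambda}{\alpha-\lambda}+r_\alpha(\lambda),
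\]
with $r_\alpha$ holomorphic near $\overline D$ and real on $A_0$, such that $\Im\ell_\alpha$ is constant on each inner circle. It depends smoothly on $\alpha$, and $\ell_{-\alpha}=-\ell_\alpha$. Define
\[
\Phi_{p,p'}=\sum_T m_T(p,p')\,\ell_{\alpha_T},\qquad \Exp_{\xb,\yb}=e^{\Phi_{\xb,\yb}}.
\]
Thus $\Phi_{\xb,\yb}$ is the sum of $\ell_\beta$ over the steps $\beta$ of any path of $\GR$ from $\yb$ to $\xb$. The {\em discrete exponential function} $\Exp_{\xb,\yb}$ is meromorphic near $\overline D$, real on $A_0$, and satisfies $\Exp_{\xb,\yb}(\lambda)\Exp_{\xb,\yb}(-\lambda)=1$.

Let $t\in(\RR/\pi\ZZ)^g$, set $t_0=0$, and let $n$ be the outward unit normal of $D$. Denote by $\cR_t$ the real vector space of functions $\psi$, meromorphic near $\overline D$ with poles on $A_0$ only, such that
\[
i\,e^{-it_j}\,\psi\, n^{1/2}\ \text{ is real on }A_j,\qquad 0\le j\le g .
\]
Zeros and poles are always counted with multiplicity.

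\begin{lem}\label{lem:szego}
A non-zero $\psi\in\cR_t$ has at least one pole. If it has at most two, it does not vanish in $D$.

For $\alpha=e^{ia}$, there is a unique function $S_t(\cdot,\alpha)$, holomorphic near $\overline D$, such that $S_t(\alpha,\alpha)=1$ and $e^{ia/2}S_t(\lambda,\alpha)/(\alpha-\lambda)$ belongs to $\cR_t$. It is positive on $A_0$ and depends continuously on $(t,\alpha)$.
\end{lem}

\begin{proof}
Suppose $\psi$ has $P$ poles, $N$ zeros in $D$, and $N'$ zeros on $\partial D$. The normal makes $1-g$ turns along $\partial D$, so the argument principle gives $2N+N'-P=g-1$. Since $n^{1/2}$ changes sign around each circle, $\psi$ vanishes on every inner circle. Hence $2N$, plus the number of zeros on $A_0$, is at most $P-1$. This proves the first two claims and uniqueness, and shows that $\psi$ has no zero on $A_0$ when $P=1$.

Elements of $\cR_t$ are real meromorphic sections of a line bundle on the Schottky double of $D$, a surface of genus $g$. By the count above, this bundle has degree $g-1$. By the Riemann--Roch theorem it has a non-zero section with at most a simple pole at $\alpha$, and hence a real one. This gives $S_t$, which is real and non-zero on $A_0$, hence positive.

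For continuity, let $(t_m,\alpha_m)\to(t,\alpha)$ and divide $S_{t_m}(\cdot,\alpha_m)$ by its maximum modulus on $\overline D$. By Schwarz reflection, the quotients are bounded on a fixed neighborhood of $\overline D$. By uniqueness, every subsequential limit is a non-zero multiple of $S_t(\cdot,\alpha)$. Evaluating at $\alpha_m$ concludes.
\end{proof}

The function $e^{ia/2}S_t(\lambda,\alpha)/(\alpha-\lambda)$ is a Szeg\H{o} kernel. Both it and $e^{\ell_\alpha}$ can be written with the theta function and prime form of the double \cite{Fay}, but we do not need these expressions.

We call $t$ {\em admissible} if $t_j+t_{j'}=0$ whenever $A_{j'}=-A_j$.

\begin{lem}\label{lem:real}
Let $t$ be admissible and $\psi,\chi\in\cR_t$. For $d\in A_0$ not a pole of $\psi(\lambda)\chi(-\lambda)$, the quantity
$\frac1\pi\Im\int_o^d\psi(\lambda)\chi(-\lambda)\,\ud\lambda$
depends neither on the path in $\overline D$ nor on the choice of $o$. It is constant as $d$ moves along an arc without poles. It jumps by minus the residue when $d$ crosses a simple pole counterclockwise. In particular, if all poles are simple, their residues sum to $0$.
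\end{lem}

\begin{proof}
Along $\partial D$ we have $\ud\lambda=i n|\ud\lambda|$ and $n(-\lambda)=-n(\lambda)$. By admissibility, the form $\psi(\lambda)\chi(-\lambda)\ud\lambda$ is therefore real along $\partial D$. So arcs of $\partial D$, and in particular periods, do not contribute. A small half-circle inside $D$ around a simple pole contributes $-i\pi$ times the residue, which is real.
\end{proof}

\subsection{Coupling constants}

Fix an admissible $t$ and a vertex $\xb_0$. For every vertex $\xb$ of $G$, set $t_j(\xb)=t_j-\Im\Phi_{\xb,\xb_0}|_{A_j}$. Since $\Phi_{\xb,\xb_0}$ is odd, $t(\xb)$ is admissible. Multiplication by $\Exp_{\xb,\yb}$ maps $\cR_{t(\xb)}$ onto $\cR_{t(\yb)}$. For $a\in\RR/4\pi\ZZ$ and $\alpha=e^{ia}$, let
\[
\varphi_{\xb,a}(\lambda)=\frac{e^{ia/2}}{\alpha-\lambda}\,\frac{S_{t(\xb)}(\lambda,\alpha)}{\sqrt{S_{t(\xb)}(-\alpha,\alpha)}} .
\]
Let $e=\xb\xb'$ be an edge, with $\xb'=\xb+\alpha+\beta$, $\alpha=e^{ia}$, $\beta=e^{ib}$ and $b=a+2\theta_e$. The {\em coupling constants of genus $g$} are defined by
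\begin{equation}\label{eq:J}
\cosh 2J_e=\frac1{\cos\theta_e}\,\frac{S_{t(\xb)}(-\alpha,\beta)}{\sqrt{S_{t(\xb)}(-\alpha,\alpha)\,S_{t(\xb)}(-\beta,\beta)}} .
\end{equation}
Write $\varphi_a=\varphi_{\xb,a}$ and $\varphi'_a=\Exp_{\xb',\xb}\varphi_{\xb',a+\pi}$, and similarly for $b$.

\begin{prop}\label{prop:rot}
The right-hand side of \eqref{eq:J} exceeds $1$ and is the same from both ends of $e$. With $c=1/\cosh2J_e$ and $s=\tanh 2J_e$,
\begin{equation}\label{eq:rot}
\varphi_b=c\,\varphi_a+s\,\varphi_a',\qquad \varphi_b'=-s\,\varphi_a+c\,\varphi_a' .
\end{equation}
Moreover $C^{-1}\tan\theta_e\le\sinh2J_e\le C\tan\theta_e$.
\end{prop}

\begin{proof}
Let $\rho$ be the right-hand side of \eqref{eq:J}. Directly from the definitions,
\begin{equation}\label{eq:res}
\Res_{\pm\alpha}\varphi_a(\lambda)\varphi_a(-\lambda)=\mp\tfrac12,\qquad \Res_{\alpha}\varphi_a(\lambda)\varphi_b(-\lambda)=-\tfrac\rho2 .
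\end{equation}
The only other pole of the last product is $-\beta$. By Lemma \ref{lem:real} its residue is $\rho/2$, which means that $\Res_\beta\varphi_b(\lambda)\varphi_a(-\lambda)=-\rho/2$. Thus for $\chi=\mu\varphi_a+\nu\varphi_b$, the residues of $\chi(\lambda)\chi(-\lambda)$ at $\alpha$ and $\beta$ are $-\frac12\mu(\mu+\rho\nu)$ and $-\frac12\nu(\nu+\rho\mu)$.

The function $\varphi'_a$ lies in $\cR_{t(\xb)}$ and has exactly two simple poles, $\alpha$ and $\beta$. By Lemma \ref{lem:szego} it is of the form $\chi$, with $\mu\nu\ne0$. The exponential cancels in $\varphi'_a(\lambda)\varphi'_a(-\lambda)$, so by \eqref{eq:res} at $\xb'$ the two residues are $\frac12$ and $0$. Hence $\nu=-\rho\mu$ and $\mu^2(\rho^2-1)=1$, so $\rho>1$.

Next, $\mu$ is the value of $\varphi_a'/\varphi_a$ at $\alpha$. This ratio is $-i(\beta+\lambda)/(\beta-\lambda)$ times a function which, on $A_0$, is positive and lies in $[C^{-1},C]$. So $-\mu/\cot\theta_e\in[C^{-1},C]$. This gives $\mu=-1/\sinh2J_e$ and the stated bounds. The same argument applies to $\varphi_b'$, and we get
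\[
\varphi_a'=\frac{\rho\varphi_b-\varphi_a}{\sinh 2J_e},\qquad \varphi_b'=\frac{\varphi_b-\rho\varphi_a}{\sinh 2J_e},
\]
which is \eqref{eq:rot}. Solving for $\varphi_a$ gives $-\varphi_a=(\rho\varphi_b'-\varphi_a')/\sinh2J_e$. Comparing with the first identity written at $\xb'$ shows that $\rho$ is the same from both ends.
\end{proof}

Equation \eqref{eq:rot} is the propagation equation for Ising spinors, see \cite{Mercat,Chelkak}.

\begin{rem}
For $g=0$ we have $S_t=1$, so $\cosh2J_e=1/\cos\theta_e$, the critical value. For $g=1$, the domain is an annulus and there are two admissible phases. The Szeg\H{o} kernel is then Jacobi's function $\mathrm{ds}$ or $\mathrm{ns}$, up to an elementary factor. Equation \eqref{eq:J} becomes Baxter's $\cosh 2J_e=\mathrm{nc}(2K(k)\theta_e/\pi\,|\,k)$, with $0<k^2<1$ or $k^2<0$ respectively.
\end{rem}

\section{Fisher's correspondence between the Ising and dimer models}\label{sec:fisher}

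We use the Fisher graph $\GD$ of \cite{BdT}. A vertex $\xb$ of degree $m$ is replaced by a {\em decoration} made of $m$ triangles $z_kw_kv_k$, one for each incident edge, in counterclockwise order. Consecutive triangles are joined by the edge $w_kz_{k+1}$. Each edge $e$ of $G$ becomes a {\em long} edge joining two vertices of type $v$. Long edges have weight $\coth J_e$, and all others have weight $1$. For a vertex $x$ of $\GD$, we write $\xb$ for its decoration.

A {\em dimer configuration} is a perfect matching of $\GD$. On a finite graph, the {\em Boltzmann measure} gives it a probability proportional to the product of its weights. The absent long edges form an even subgraph of $G$, and each even subgraph arises from two choices per decoration. By the high temperature expansion, the Ising partition function is $\prod_e\sinh J_e$ times the dimer one. Let $\one_e$ indicate that the long edge $e$ is a dimer. Differentiating in the $J_e$ gives, for distinct edges,
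\begin{equation}\label{eq:spins}
\langle\sigma_{e_1}\cdots\sigma_{e_k}\rangle=\mathbb E\prod_{i=1}^k\Bigl(\coth J_{e_i}-\frac{2\cdot\one_{e_i}}{\sinh 2J_{e_i}}\Bigr).
\end{equation}
The second Griffiths inequality \cite{KS} states that $\langle\sigma_e\sigma_{e'}\rangle\ge\langle\sigma_e\rangle\langle\sigma_{e'}\rangle$. Therefore
\begin{equation}\label{eq:GKS}
\Cov(\one_e,\one_{e'})\geq0 .
\end{equation}

\section{Kasteleyn matrix on infinite Fisher graphs}\label{sec:kast}

\subsection{Kasteleyn matrix and its kernel}

Choose a Kasteleyn orientation of $\GD$ in which all triangles are clockwise, and let $K$ be the antisymmetric weighted adjacency matrix. Then $K_{z_k,w_k}=K_{w_k,v_k}=K_{v_k,z_k}=1$. The signs $\varepsilon_k=K_{w_k,z_{k+1}}$ have product $-1$ in each decoration. If $v'$ is the other end of the long edge at $v_k$, we have
\begin{equation}\label{eq:rows}
\begin{aligned}
(KF)_{w_k}&=F_{v_k}-F_{z_k}+\varepsilon_kF_{z_{k+1}},\\
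(KF)_{z_k}&=F_{w_k}-F_{v_k}-\varepsilon_{k-1}F_{w_{k-1}},\\
(KF)_{v_k}&=F_{z_k}-F_{w_k}+K_{v_k,v'}F_{v'} .
\end{aligned}
\end{equation}

Each rhombus carries two triangles $z,w,v$ and $z',w',v'$. We write $R(x)$ for the rhombus carrying $x$. A vertex $x$ of type $z$ or $w$ is attached to a side $\Es_x=[\xb,\xb+e^{ia_x}]$ of $R(x)$, with $z$ before $w$ counterclockwise. By \cite[Section 4.2.2]{BdT}, whose argument uses no bound on the angles, the $a_x$ can be chosen in $\RR/4\pi\ZZ$ so that:
\begin{itemize}
\item $a_{w}=a_{z}+2\theta_e$ in each triangle;
\item $a_{z_{k+1}}=a_{w_k}$ if $\varepsilon_k=1$, and $a_{z_{k+1}}=a_{w_k}+2\pi$ otherwise;
\item $a_{z'}=a_z+\pi$ if $K_{v,v'}<0$.
\end{itemize}
Define
\[
f_w=\varphi_{\xb,a_w},\qquad f_z=-\varphi_{\xb,a_z},\qquad f_v=f_w+f_z,\qquad \psi_x=f_x\Exp_{\xb,\xb_0}\in\cR_t .
\]
Note that $\psi_x(\lambda)\psi_y(-\lambda)$ is the integrand of \eqref{eq:main}.

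\begin{prop}\label{prop:kernel}
We have $KF=0$ if and only if
\begin{equation}\label{eq:G}
F_{w_k}+\varepsilon_kF_{z_{k+1}}=0
\end{equation}
in every decoration, and, in every rhombus labeled so that $K_{v,v'}<0$,
\begin{equation}\label{eq:R}
F_w=-cF_z-sF_{z'},\quad F_{w'}=sF_z-cF_{z'},\quad F_v=F_w+F_z,\quad F_{v'}=F_{w'}+F_{z'}.
\end{equation}
In particular, $x\mapsto\psi_x(\lambda)$ is in the kernel of $K$.
\end{prop}

\begin{proof}
Let $N_k$ be the left-hand side of \eqref{eq:G}. The first two rows of \eqref{eq:rows} add up to $N_k-\varepsilon_{k-1}N_{k-1}$. Since $\prod\varepsilon_k=-1$, they vanish for all $k$ if and only if $N_k=0$ and $F_{v_k}=F_{w_k}+F_{z_k}$ for all $k$.

The rows at $v$ and $v'$ then determine $(F_{z'},F_{w'})$ from $(F_z,F_w)$, and so do the first two relations of \eqref{eq:R}. The latter imply the former, because $\coth J_e=(1+c)/s=s/(1-c)$. So they are equivalent. Finally, $\psi$ satisfies \eqref{eq:G} by the choice of angles, and \eqref{eq:R} by \eqref{eq:rot}.
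\end{proof}

\subsection{Local formula for an inverse Kasteleyn matrix}\label{sec:formula}

It remains to define the end point and the constant in \eqref{eq:main}.

If $R(x)\ne R(y)$, let $d_{x,y}\in A_0$ be the direction from the center of $R(x)$ to the center of $R(y)$. If $R(x)=R(y)$, let $d_{x,y}$ be the direction from $\xb$ to the center of $R(x)$, reversed when $x$ is of type $v$ and $\xb=\yb$.

Set $C_{x,y}=0$ unless $\xb=\yb$ and both $x$ and $y$ are of type $z$ or $w$. In that case, let
\[
C_{x,y}=\frac14\sgn\sin\frac{a_x-\bar a_y}{2},
\]
where $\bar a_y=a_z+\theta_e$ is the middle angle of the triangle containing $y$.

With these definitions, \eqref{eq:main} is {\em local}: it is determined by $D$, the phase $t(\yb)$, the rhombi $R(x)$ and $R(y)$, and the steps of a path between them. The proof of Theorem \ref{thm:main} is given in Sections \ref{sec:proof} and \ref{sec:proof2}.

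\subsection{Asymptotics and bounded functions in the kernel}

The next two statements are proved in Section \ref{sec:proof2}.

\begin{thm}\label{thm:asympt}
There is $C=C(D)$ such that, for every isoradial graph, every admissible $t$, and all $x,y$ with $r=|\xb-\yb|\ge C$, the following holds.
\begin{enumerate}
\item If $g$ is odd, then $|K^{-1}_{x,y}|\le Ce^{-r/C}$.
\item If $g$ is even, then $|\Phi'_{\xb,\yb}(0)|\ge r/C$ and
\[
\Bigl|K^{-1}_{x,y}+\frac1\pi\Im\frac{f_x(0)f_y(0)}{\Phi_{\xb,\yb}'(0)}\Bigr|\le\frac C{r^2}.
\]
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:liouville}
Let $F$ be real and bounded, with $KF=0$. If $g$ is odd, then $F=0$. If $g$ is even, then $F_x=\Re(\eta f_x(0))$ for some complex number $\eta$.
\end{prop}

The values $f_x(0)$ are bounded by Lemma \ref{lem:szego}. They are also uniformly non-degenerate, however flat the rhombi are.

\begin{lem}\label{lem:delta}
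If $g$ is even, then $\delta_R:=\Im\bigl(f_z(0)\overline{f_{z'}(0)}\bigr)$ satisfies $|\delta_R|\geq\kappa$ for every rhombus $R$.
\end{lem}

\begin{proof}
We must bound $|\Im(\varphi_a(0)\overline{\varphi'_a(0)})|$ from below. It is a continuous function of $(t(\xb),a,b)$ on the compact set where $b-a\in[0,\pi]$, end points included. On this whole set, $\varphi_a$ and $\varphi'_a$ are linearly independent and their combinations have at most two poles. Indeed, $\varphi_a'$ has a double pole at $\alpha$ when $b=a$, and a single pole at $-\alpha$ when $b=a+\pi$. By Lemma \ref{lem:szego}, no non-trivial real combination vanishes at $0$. So the function never vanishes.
\end{proof}

\section{Dimer model on infinite Fisher graphs}\label{sec:gibbs}

\subsection{Local formula for the Gibbs measure}

An {\em approximation} of $(G,J)$ is a sequence of finite, connected, loopless planar graphs $G_n$ with positive coupling constants, which coincide with $(G,J)$ on discs centered at the origin whose radius tends to infinity. Nothing is assumed outside these discs. Let $K_n$ be a Kasteleyn matrix of the Fisher graph $\GD_n$. Two Kasteleyn orientations of a simply connected region differ by sign changes at vertices, so we may assume that $K_n$ converges to $K$ entrywise.

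\begin{thm}\label{thm:measure}
For every approximation, $K_n^{-1}$ converges entrywise to the matrix \eqref{eq:main}. The Boltzmann measures on $\GD_n$ converge weakly to a Gibbs measure $\mathcal P$ on dimer configurations of $\GD$, and for distinct edges $e_i=x_iy_i$,
\begin{equation}\label{eq:pf}
\mathcal P(e_1,\dots,e_k)=\Bigl(\prod_{i=1}^kK_{x_i,y_i}\Bigr)\Pf\bigl({}^t(K^{-1})_{\{x_1,y_1,\dots,x_k,y_k\}}\bigr).
\end{equation}
\end{thm}

\begin{proof}
By Kasteleyn's theory \cite{Kast}, Equation \eqref{eq:pf} holds on $\GD_n$ with $K_n$ in place of $K$. The Gibbs property passes to weak limits. So it suffices to prove the first assertion.

\underline{\em A uniform bound.} For $x\ne y$, the number $|(K_n^{-1})_{x,y}|$ is a ratio of Pfaffians. It is at most the partition function of $\GD_n\setminus\{x,y\}$ divided by that of $\GD_n$. In a matching of $\GD_n\setminus\{x,y\}$, the absent long edges form a subgraph whose odd vertices are $\xb$ and $\yb$, or an even subgraph if $\xb=\yb$. Given the long edges, each decoration has at most two completions, since one edge $w_kz_{k+1}$ determines the others by parity. The high temperature expansion gives
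\[
|(K_n^{-1})_{x,y}|\le\langle\sigma_\xb\sigma_\yb\rangle_{G_n}\le1 .
\]

Let $L$ be a subsequential limit of $K_n^{-1}$. Then $M=L-K^{-1}$ is antisymmetric. Its columns are in the kernel of $K$, and they are bounded by Theorem \ref{thm:asympt} and local finiteness. If $g$ is odd, Proposition \ref{prop:liouville} gives $M=0$.

\underline{\em The case of even $g$.} Proposition \ref{prop:liouville} and antisymmetry give
$M_{x,y}=\eta\Im\bigl(f_x(0)\overline{f_y(0)}\bigr)$ for a real number $\eta$. Take two distant rhombi $R_1,R_2$, with long edges $e_i=v_iv_i'$ labeled so that $K_{v_i,v_i'}<0$. By the Pfaffian formula, the limit of $\Cov(\one_{e_1},\one_{e_2})$ along the subsequence is
\[
-\coth J_{e_1}\coth J_{e_2}\,\det L_{\{v_1,v_1'\}\times\{v_2,v_2'\}} .
\]
On $R_1\times R_2$, the matrix $L$ satisfies \eqref{eq:R} in each variable. The map $(F_z,F_{z'})\mapsto(F_v,F_{v'})$ has determinant $(1-c)^2+s^2>0$. Hence \eqref{eq:GKS} implies
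\[
0\geq\det L_{\{z_1,z_1'\}\times\{z_2,z_2'\}}=\eta^2\delta_{R_1}\delta_{R_2}+o(1).
\]
By Theorem \ref{thm:asympt}, the error tends to $0$ uniformly as the distance between $R_1$ and $R_2$ grows. Among three mutually distant rhombi, two have $\delta_R$ of the same sign. By Lemma \ref{lem:delta}, this forces $\eta=0$.
\end{proof}

\begin{cor}\label{cor:FK}
The free and plus states of the Ising model on $G$ agree on even functions of the spins, and are given there by \eqref{eq:spins} and \eqref{eq:pf}. The free and wired FK-Ising measures on $G$ coincide.
\end{cor}

\begin{proof}
Exhaust $G$ by simply connected unions of faces. Deleting the outside, or identifying it to one vertex, gives two approximations. They produce the free and plus states. Since $G$ is connected, an even product of spins is a product of variables $\sigma_e$, and the first claim follows.

By the Edwards--Sokal coupling, an edge $e$ is open with probability $\frac12(1-e^{-2J_e})(1+\langle\sigma_e\rangle)$. The two FK measures are stochastically ordered and have the same edge marginals, so they are equal \cite{Grimmett}.
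\end{proof}

\subsection{The rhombi must tile the plane}\label{sec:sharp}

Corollary \ref{cor:FK} can fail when the rhombi accumulate, even for $g=0$. Embed $\ZZ^2$ so that the step from $(m,n)$ to $(m+1,n)$ has angle $-\epsilon2^{-|m|}$, and the step to $(m,n+1)$ has angle $\epsilon2^{-|n|}$. These rhombi fill a region of bounded height. Let $G$ consist of the vertices with even level $m+n$, and take $\sinh 2J_e=\tan\theta_e$.

The vertices of each even level form a bi-infinite path along which $\sum(1-\tanh J_e)=O(\epsilon)$. The edges between levels $0$ and $2$ form a cut with $\sum J_e=O(\epsilon)$. Let $\xb$ and $\yb$ have levels $0$ and $2$. In the plus state, Griffiths' inequalities bound $\langle\sigma_\xb\sigma_\yb\rangle$ from below by the product of the $\tanh J_e$ over the two paths, which is $1-O(\epsilon)$. In the free state, $\langle\sigma_\xb\sigma_\yb\rangle$ is at most the FK probability that an edge of the cut is open, which is $O(\epsilon)$.

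\section{Proof of the local formula}\label{sec:proof}

Fix $y$, let $R_0=R(y)$, and write
\[
I_x(d)=\frac1\pi\Im\int_o^d\psi_x(\lambda)\psi_y(-\lambda)\,\ud\lambda,\qquad I_{x,y}=I_x(d_{x,y}),
\]
so that $K^{-1}_{x,y}=I_{x,y}+C_{x,y}$. For fixed $d$, the function $x\mapsto I_x(d)$ satisfies \eqref{eq:G} and \eqref{eq:R} wherever it is defined. We first locate the poles, and show that the dependence of $d_{x,y}$ on $x$ only matters inside $R_0$. There we compute with residues.

\subsection{Poles of the integrand}

\begin{lem}\label{lem:poles}
\begin{enumerate}
\item Let $x,y$ be of type $z$ or $w$. If $\alpha$ is a pole of $\psi_x(\lambda)\psi_y(-\lambda)$, then there is $T$ with $\alpha_T=\alpha$, $\max_{\Es_x}h_T=1$ and $\min_{\Es_y}h_T=0$.
\item Let $x,y$ be of any type with $R(x)\neq R(y)$, and let $p\in R(x)$, $p'\in R(y)$ be distinct points. If the direction from $p$ to $p'$ is a pole, then $p$ and $p'$ lie on a common side of the two rhombi.
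\end{enumerate}
\end{lem}

\begin{proof}
By construction, the order of the pole of $\psi_x$ at $\alpha$ is
\begin{equation}\label{eq:order}
\sum_{T:\,\alpha_T=\alpha}\Bigl(\max_{\Es_x}h_T-h_T(\xb_0)\Bigr),
\end{equation}
a negative order meaning a zero. Since $h_{\overline T}=1-h_T$, the order for the product is the sum of $\max_{\Es_x}h_T-\min_{\Es_y}h_T$ over the same train-tracks. This proves the first point.

For the second, the first point gives a train-track $T$, with $\alpha_T$ pointing from $p$ to $p'$, such that $h_T$ takes the value $1$ on $R(x)$ and the value $0$ on $R(y)$. Thus $R(x)$ belongs to $T$ or has $h_T\equiv1$, and $R(y)$ belongs to $T$ or has $h_T\equiv0$.

Consider the line through $p$ and $p'$. Every rhombus of $T$ which meets it does so along a unit segment, on which $h_T$ increases strictly from $0$ to $1$. By \eqref{eq:mono}, this segment is the same for all such rhombi, and $h_T(p)\le h_T(p')$. If $R(x)$ were not in $T$, we would have $h_T(p)=h_T(p')=1$. Then $R(y)$ would be in $T$, and $h_T$ would be less than $1$ before $p'$, a contradiction. Likewise $R(y)$ is in $T$. So $p$ and $p'$ lie on the segment, which is contained in both rhombi.
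\end{proof}

In particular $d_{x,y}$ is not a pole when $R(x)\ne R_0$. When $R(x)=R_0$, the poles are directions of sides of $R_0$, whereas $d_{x,y}$ is the direction of a diagonal. So \eqref{eq:main} is well defined.

\begin{lem}\label{lem:glue}
The column $x\mapsto I_{x,y}$ satisfies \eqref{eq:G} everywhere, and \eqref{eq:R} in every rhombus other than $R_0$.
\end{lem}

\begin{proof}
The six vertices of a rhombus $R\ne R_0$ share the same $d_{x,y}$, which gives \eqref{eq:R}. For \eqref{eq:G}, let $x,x'$ be attached to the same edge of $\GR$, on opposite sides. Their integrands are equal up to sign. By Lemma \ref{lem:real}, it suffices to find an arc without poles containing $d_{x,y}$ and $d_{x',y}$.

Suppose that neither rhombus is $R_0$. The directions from points of $R(x)\cup R(x')$ to the center of $R_0$ form an arc, and it has no pole by Lemma \ref{lem:poles}.

Suppose that $R(x')=R_0$. Let $\alpha$ be the direction of $\Es_{x'}$, and $\beta$ that of the other side of $R_0$ at $\xb'$. Expressing $\psi_y$ through the two functions $\varphi$ at $\xb'$, we see that the poles are among $\alpha,-\alpha,-\beta$. So the open half-circle from $\alpha$ to $-\alpha$ through $\beta$ has no pole. It contains $d_{x',y}$, the direction of $\alpha+\beta$. It also contains $d_{x,y}$, because the two centers lie on opposite sides of the line through $\Es_{x'}$.
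\end{proof}

\subsection{Computation of $KK^{-1}$}\label{sec:KK}

By Lemma \ref{lem:glue}, $(KI)_{x,y}=0$ when $R(x)\neq R_0$. In $R_0$, let $z,w,v$ be the triangle containing $y$, and set $\alpha=e^{ia_z}$, $\beta=e^{ia_w}$ and $d=(\alpha+\beta)/|\alpha+\beta|$. Then $d_{x,y}=d$ for $x\in\{z,w\}$, and $d_{x,y}=-d$ for the four other vertices. By Lemma \ref{lem:real}, for $x\in\{z,w,v\}$,
\[
\Delta_{x,y}:=I_x(-d)-I_x(d)=-(\Res_\beta+\Res_{-\alpha})\,f_x(\lambda)f_y(-\lambda).
\]
The product $f_w(\lambda)f_z(-\lambda)$ has poles $\beta$ and $-\alpha$ only, and their residues cancel. The product $f_z(\lambda)f_w(-\lambda)$ has neither pole. Together with \eqref{eq:res}, this gives
\begin{equation}\label{eq:Delta}
\Delta_{w,w}=\tfrac12,\qquad\Delta_{z,z}=-\tfrac12,\qquad\Delta_{w,z}=\Delta_{z,w}=0 .
\end{equation}
The values involving $v$ follow from $f_v=f_w+f_z$.

On $R_0$, the column $I_{x,y}$ is the solution $I_x(-d)$ of \eqref{eq:R}, from which $\Delta_{x,y}$ is subtracted at $x=z$ and $x=w$. Using \eqref{eq:rows} and \eqref{eq:G}, we find that $KI$ vanishes on the other triangle, and that
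\[
(KI)_{w,y}=-(KI)_{z,y}=\Delta_{w,y}+\Delta_{z,y},\qquad (KI)_{v,y}=\Delta_{w,y}-\Delta_{z,y}.
\]

For the constants, the definition gives $\varepsilon_kC_{z_{k+1},y}=C_{w_k,y}$. So by \eqref{eq:rows},
\[
(KC)_{w_k,y}=(KC)_{z_k,y}=-(KC)_{v_k,y}=C_{w_k,y}-C_{z_k,y}.
\]
This equals $\frac12$ if $y\in\{z_k,w_k\}$, and $0$ otherwise. The only non-zero entries are thus in the rows $(w,z,v)$, where we get
\[
\begin{array}{c|c|c|c}
y& KI& KC&\text{sum}\\ \hline
w&(\frac12,-\frac12,\frac12)&(\frac12,\frac12,-\frac12)&(1,0,0)\\[2pt]
z&(-\frac12,\frac12,\frac12)&(\frac12,\frac12,-\frac12)&(0,1,0)\\[2pt]
v&(0,0,1)&(0,0,0)&(0,0,1)
\end{array}
\]
Hence $KK^{-1}=\mathrm{Id}$.

We turn to antisymmetry. If $d_{y,x}=-d_{x,y}$, the substitution $\lambda\mapsto-\lambda$ gives $I_{y,x}=-I_{x,y}$, and also $C_{y,x}=-C_{x,y}$. The remaining cases are $x,y\in\{z,w\}$ in one triangle, and $x=y=v$. In the first, the same substitution gives $I_{x,y}+I_{y,x}=-\Delta_{x,y}$, and by \eqref{eq:Delta} this cancels $C_{x,y}+C_{y,x}$. In the second, $2I_{v,v}=\Delta_{v,v}=0$. \qed

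\section{Proof of the asymptotics and of uniqueness}\label{sec:proof2}

As in \cite{Kenyon,BdT}, the asymptotics come from Laplace's method. The difficulty is that a path of $\GR$ may have far more steps than its Euclidean span, so the exponential cannot be bounded step by step. We show instead that $\Phi_{p,p'}/|p-p'|$ is an average over a compact family of conformal maps.

\subsection{The steps lie in a half-circle}

The following lemma is familiar for minimal paths, see \cite{Kenyon,BdT}. We need it for arbitrary points.

\begin{lem}\label{lem:half}
For $p\neq p'$, the directions $\alpha_T$ with $m_T(p,p')>0$ lie in a closed half-circle. If $p,p'$ are the midpoints of $\Es_x,\Es_y$, the half-circle can be chosen to contain all poles of $\psi_x(\lambda)\psi_y(-\lambda)$ as well.
\end{lem}

\begin{proof}
Rotate so that $p-p'>0$. By \eqref{eq:mono}, none of these directions is $-1$, so $\alpha_T=e^{ia_T}$ with $|a_T|<\pi$. Suppose that $a_S-a_T>\pi$ for two of them. Then $p'-p=\mu\alpha_S+\nu\alpha_T$ with $\mu,\nu>0$, and the parallelogram with vertices $p',\ p'-\mu\alpha_S,\ p,\ p+\mu\alpha_S$ is counterclockwise. By \eqref{eq:mono}, on its four successive sides we have
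\[
h_S\le h_S(p'),\qquad h_T\ge h_T(p),\qquad h_S\geq h_S(p),\qquad h_T\le h_T(p').
\]
So the image of its boundary under $(h_S,h_T)$ winds once clockwise around the rectangle $(h_S(p'),h_S(p))\times(h_T(p'),h_T(p))$. But this map is piecewise affine, and its Jacobian is either $0$ or has the sign of $\sin(a_T-a_S)>0$. Its degree cannot be $-1$, which proves the first claim.

By Lemma \ref{lem:poles}, every pole is a direction $\alpha_T$ with $m_T(p,p')>0$, unless $\Es_x$ and $\Es_y$ are rungs of one train-track $T$. In that case the only other possible poles are $\pm\alpha_T$. Joining $p'$ to $p$ along the midline of $T$ shows that all directions $\alpha_S$ with $m_S(p,p')>0$ lie on one side of the line $\RR\alpha_T$.
\end{proof}

\subsection{Slit maps}

Write $\ell_a$ for $\ell_{e^{ia}}$, and define
\[
k_{a,b}=\frac{\ell_b-\cos(b-a)\,\ell_a}{\sin(b-a)}\quad(a<b<a+\pi),\qquad k_{a,a}=k_{a,a+\pi}=\partial_a\ell_a .
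\]
This family is continuous in $(a,b)$, locally uniformly on $\overline D\setminus A_0$.

\begin{lem}\label{lem:slit}
The function $\ell_a$ maps $D$ conformally onto the strip $|\Im|<\pi/2$ minus finitely many horizontal slits. Let $\Psi$ be a non-trivial real combination of $\ell_a$ and $k_{a,b}$. Its only zeros in $\overline D$ are a simple zero at $0$ if $g$ is even, and two simple zeros on the central circle if $g$ is odd.
\end{lem}

\begin{proof}
We first show that $\Psi$ is injective on $D$. Suppose that $\Psi=\mu\ell_a+\nu\ell_b$ with $a<b<a+\pi$ and $\mu\nu\ne0$. Let $\zeta$ be such that $\Im\zeta$ is not one of the finitely many values of $\Im\Psi$ on $\partial D$. The inner circles do not contribute to the winding number of $\Psi$ around $\zeta$.

On $A_0$, the function $\Im\Psi$ takes four successive values of the form $u,u',-u,-u'$, so it crosses the level $\Im\zeta$ at most twice. At each jump, $\Re\Psi$ tends to $+\infty$ or to $-\infty$. So along $A_0$, indented at the four singular points, the winding number is at most $1$. Thus $\Psi$ takes the value $\zeta$ at most once. Being open, $\Psi$ is injective. The other combinations are non-constant limits of these, so they are injective by Hurwitz's theorem. For $\Psi=\ell_a$, the winding number is $1$ exactly when $|\Im\zeta|<\pi/2$, which gives the image.

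If $g$ is even, then $\Psi(0)=0$, and $\Psi$ takes all small values near $0$. If $g$ is odd, then $\Psi$ is real and odd on the central circle, so it vanishes at two points $\pm\lambda_0$ of that circle. By oddness, it takes all small non-real values at points of $D$ near $\pm\lambda_0$. In both cases, a multiple zero or a further zero would produce a value taken twice in $D$.
\end{proof}

\begin{lem}\label{lem:path}
Let $a\in\RR$ and $\vartheta\in[0,\pi]$. There is a path from $o$ to a point $e^{ia'}$ with $a-\pi<a'<a$, made of arcs of inner circles and of a finite union $\gamma$ of rectifiable arcs in $\overline D$ meeting $A_0$ only at $e^{ia'}$, with the following property. For some $\kappa>0$,
\begin{equation}\label{eq:neg}
\Re\bigl(\cos\vartheta\,\ell_a+\sin\vartheta\,k_{a,b}\bigr)(\lambda)\le-\kappa|\lambda|\qquad\text{for all }\lambda\in\gamma,\ b\in[a,a+\pi].
\end{equation}
The bound persists, with a smaller $\kappa$, under small changes of $(a,\vartheta)$ and of the end point.
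\end{lem}

\begin{proof}
The arc $a-\pi<a'<a$ is mapped by $\ell_a$ to the line $\Im=-\pi/2$. We take for $\gamma$ the preimage of a segment ending on that line. Where the segment crosses a slit, we join the two pieces along the corresponding inner circle.

If $\vartheta\in\{0,\pi\}$, let the segment end at $-\cos\vartheta-i\pi/2$. It starts at $0$ if $g$ is even. If $g$ is odd, it starts at the point $-\epsilon\cos\vartheta$ of the central slit, with $\epsilon>0$ small. Then \eqref{eq:neg} is clear.

If $0<\vartheta<\pi$, take the segment from $0$ to $-i\pi/2$. On $\gamma$ we have $\ell_a=-iu$ with $u\ge0$, so we must show that $\Re k_{a,b}<0$ there. By Lemma \ref{lem:slit}, the function $q_b=k_{a,b}/\ell_a$ is holomorphic and nowhere real on $D$. By connectedness, the sign of $\Im q_b(\lambda)$ depends neither on $b$ nor on $\lambda$. On $\gamma$ we have $\Re k_{a,b}=u\Im q_b$. For $b=a'+\pi$, this tends to $-\infty$ at the end point. Hence $\Im q_b<0$ everywhere.

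This gives $\Re k_{a,b}<0$ on $\gamma\cap D\setminus\{0\}$, and the bound \eqref{eq:neg} near $0$ when $g$ is even. At points of $\gamma\cap\partial D$ we have $\Re k_{a,b}\le0$. Equality would make $k_{a,b}$ and $\ell_a$ both purely imaginary, so that a real combination vanishes. By Lemma \ref{lem:slit}, this can only happen on the central circle. There both functions are real, so both would vanish, and some combination would have a double zero. This is excluded too.

Near $\gamma$, the left-hand side of \eqref{eq:neg} is upper semicontinuous in $(a,\vartheta,b-a,\lambda)$, its only singularity being the value $-\infty$ at $-e^{ib}$. When $g$ is even, the functions vanish at $0$, and their derivatives near $0$ are continuous in the parameters. Compactness gives \eqref{eq:neg} and its stability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asympt}}

By bilinearity, we may assume that $x$ and $y$ are of type $z$ or $w$. It is enough to show that every sequence of data $(G,t,x,y)$ with $|\xb-\yb|\to\infty$ has a subsequence along which the bounds hold with some constant.

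Let $p,p'$ be the midpoints of $\Es_x,\Es_y$, and set $\xi=p-p'$ and $\Phi=\Phi_{p,p'}$. Let $[a,a+\pi]$ be the half-circle of Lemma \ref{lem:half}. Write $\alpha_T=e^{ib_T}$ with $b_T$ in this interval, and $\xi=|\xi|e^{i(a+\vartheta)}$ with $\vartheta\in[0,\pi]$. With $m_T=m_T(p,p')$, we have
\[
\Phi=|\xi|\cos\vartheta\,\ell_a+\sum_T m_T\sin(b_T-a)\,k_{a,b_T},\qquad \sum_T m_T\sin(b_T-a)=|\xi|\sin\vartheta .
\]
So $\Phi/|\xi|$ is a convex combination of the functions in \eqref{eq:neg}.

Pass to a subsequence along which $a$, $\vartheta$, $e^{ia_x}$ and $e^{ia_y}$ converge. Take the path of Lemma \ref{lem:path} for the limit of $(a,\vartheta)$, with an end point different from the limits of $\pm e^{ia_x}$ and $\pm e^{ia_y}$. Far enough in the subsequence,
\begin{equation}\label{eq:decay}
\Re\Phi(\lambda)\le-\kappa|\xi||\lambda|\qquad\text{on }\gamma,
\end{equation}
where $\kappa$ now depends on the subsequence.

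This path computes $K^{-1}_{x,y}$. Indeed $C_{x,y}=0$. By Lemma \ref{lem:poles}, the directions from $R(x)$ to $R(y)$ form an arc without poles, which contains $d_{x,y}$ and $-\xi/|\xi|$. The latter lies in the closure of the arc $(a-\pi,a)$, which has no pole by Lemma \ref{lem:half}. So Lemma \ref{lem:real} lets us move the end point, and discard the arcs of inner circles:
\[
K^{-1}_{x,y}=\frac1\pi\Im\int_\gamma Q\,e^{\Phi}\,\ud\lambda,\qquad Q(\lambda)=f_x(\lambda)f_y(-\lambda)\,e^{(\ell_{a_y}(\lambda)-\ell_{a_x}(\lambda))/2}.
\]
The function $Q$ is uniformly bounded near $\gamma$.

If $g$ is odd, then $|\lambda|$ is bounded below on $\gamma$, and \eqref{eq:decay} gives exponential decay.

If $g$ is even, then near $0$ we have $Q(\lambda)=f_x(0)f_y(0)+O(|\lambda|)$ and $\Phi(\lambda)=\Phi'(0)\lambda+O(|\xi||\lambda|^3)$. The path $\gamma$ is smooth near $0$. So \eqref{eq:decay} gives $|\Phi'(0)|\geq\kappa|\xi|$, and Laplace's method gives
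\[
\int_\gamma Qe^\Phi\,\ud\lambda=-\frac{f_x(0)f_y(0)}{\Phi'(0)}+O(|\xi|^{-2}).
\]
Since $\Phi'(0)=\Phi'_{\xb,\yb}(0)+O(1)$ and $\xi=\xb-\yb+O(1)$, the theorem follows. \qed

\subsection{Proof of Proposition \ref{prop:liouville} and end of the proof of Theorem \ref{thm:main}}

We use the bilinear version of Smirnov's primitive of the square of an observable \cite{CS,Chelkak}. Let $y$ be of type $z$ or $w$, and set $Y_x=I_{x,y}$. Give the edge $\Es_x$, oriented away from $\xb$, the value $F_xY_x$. By \eqref{eq:G} for $F$ and $Y$, this defines a $1$-form on $\GR$. Its counterclockwise circulation around a rhombus is
\[
F_zY_z+F_{z'}Y_{z'}-F_wY_w-F_{w'}Y_{w'} .
\]
The map $(F_z,F_{z'})\mapsto(F_w,F_{w'})$ in \eqref{eq:R} is a rotation, so the circulation vanishes except around $R(y)$. There, by Section \ref{sec:KK}, it equals $F_w\Delta_{w,y}-F_z\Delta_{z,y}=F_y/2$.

A circle of radius $r$ may meet arbitrarily many rhombi, so we do not sum the form along edges. Instead we extend it to the plane minus $R(y)$. Cut each rhombus along its shorter diagonal, and interpolate a primitive affinely on both triangles. Let $B$ be the product of the maxima of $|F|$ and $|Y|$ on the rhombus.

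The increments of the primitive along sides are at most $B$. Along the two diagonals they are $F_wY_w-F_zY_z$ and $F_zY_z-F_{w'}Y_{w'}$. By \eqref{eq:R},
\[
F_w+F_z=(1-c)F_z-sF_{z'},\qquad F_{w'}-F_z=(s-1)F_z-cF_{z'},
\]
and likewise for $Y$. So these increments are $O(sB)$ and $O(cB)$. By Proposition \ref{prop:rot}, $s\le C\sin\theta_e$ and $c\le C\cos\theta_e$, while the diagonals have lengths $2\sin\theta_e$ and $2\cos\theta_e$. In each triangle, the angle between the base and a side lies in $[\pi/4,\pi/2]$. Therefore the gradient of the primitive is at most $CB$, however flat the rhombus is.

Integrate along a large circle of radius $r$. By linearity, for finitely many vertices $y$ of type $z$ or $w$ and real numbers $\mu_y$,
\begin{equation}\label{eq:cauchy}
\Bigl|\sum_y\mu_yF_y\Bigr|\le Cr\,\sup|F|\,\max_x\Bigl|\sum_y\mu_yK^{-1}_{x,y}\Bigr|,
\end{equation}
where the maximum is over vertices of rhombi meeting the circle.

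If $g$ is odd, the right-hand side tends to $0$ by Theorem \ref{thm:asympt}, so $F=0$. If $g$ is even, then $1/\Phi'_{\xb,\yb}(0)=1/\Phi'_{\xb,\xb_0}(0)+O(r^{-2})$ for fixed $y$. So the maximum in \eqref{eq:cauchy} is $O(r^{-2})$ whenever $\sum\mu_yf_y(0)=0$. Every real linear relation between the $f_y(0)$ is thus satisfied by the $F_y$, and $F_y$ is a real linear function of $f_y(0)$. This extends to vertices of type $v$ by \eqref{eq:R}, and proves Proposition \ref{prop:liouville}.

Finally, the columns of $K^{-1}$ tend to $0$ by Theorem \ref{thm:asympt}. Suppose that another inverse has this property. The real and imaginary parts of each column of the difference are in the kernel of $K$ and tend to $0$. By Proposition \ref{prop:liouville} and Lemma \ref{lem:delta}, they vanish. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Periodic Ising models}\label{app}

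We prove Theorem \ref{thm:periodic}. Choose a periodic Kasteleyn orientation. Proposition \ref{prop:kernel}, apart from its last sentence, holds for arbitrary positive coupling constants. Relations \eqref{eq:G} and \eqref{eq:R}, restricted to types $z$ and $w$, describe the kernel of the Kasteleyn matrix of Dub\'edat's bipartite graph \cite{Dubedat}, see also \cite{George}. That graph is periodic and minimal. It has one black vertex for each edge of $\GR$, and one zig-zag path for each oriented train-track.

Every periodic dimer model on a minimal graph is gauge equivalent to one with Fock's weights \cite[Theorem 49 and Remark 50]{BCdT}; this rests on \cite{KO,GK,Fock}. We use this result together with the kernel functions and the parametrization of the spectral curve in \cite[Sections 3.4 and 4.3]{BCdT}. In our notation, they give the following.

{\em There is a compact Riemann surface $\Sigma$ of genus $g$, with an antiholomorphic involution fixing $g+1$ circles $A_0,\dots,A_g$. There are points $\alpha_T\in A_0$, depending periodically on the oriented train-track $T$, and real meromorphic functions $X_x$, for $x$ of type $z$ or $w$, with $X_{x_0}=1$. They have these properties.
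\begin{enumerate}
\item[(a)] Train-tracks of different homology classes have distinct points $\alpha_T$, in the cyclic order of the classes.
\item[(b)] $X$ satisfies \eqref{eq:G} and \eqref{eq:R}. The two generating translations multiply it by functions $Z$ and $W$, and $(Z,W)$ maps $\Sigma$ birationally onto the spectral curve.
\item[(c)] The divisor of $X_x$ is $P_x-P_{x_0}-\sum_T(\max_{\Es_x}h_T-\max_{\Es_{x_0}}h_T)\,\alpha_T$, where $P_x$ consists of one point on each of $A_1,\dots,A_g$.
\end{enumerate}}

In this appendix $\alpha_T$ denotes these points. They will be the directions of the new embedding.

\underline{\em Step 1: a count of zeros.} This argument is that of \cite{Krichever}. Let $\omega$ be a non-trivial real combination of $\ud\log Z$ and $\ud\log W$. It has $N$ simple poles, all on $A_0$. By (a) and (c), their residues change sign exactly twice around $A_0$; call the two arcs where this happens {\em gaps}.

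The form $\omega$ vanishes between any two consecutive poles whose residues have the same sign. It also vanishes twice on each of $A_1,\dots,A_g$, where it is real and exact. This accounts for all its $2g-2+N$ zeros. So the zeros are real and simple, and none lies in a gap. In particular $\ud\log Z$ and $\ud\log W$ have no common zero, since some real combination would have a double zero there.

\underline{\em Step 2: the domain.} Since $K$ is antisymmetric, the spectral curve is invariant under $(Z,W)\mapsto(Z^{-1},W^{-1})$. This gives a holomorphic involution $\iota$ of $\Sigma$, commuting with the antiholomorphic one. It sends the points $\alpha_T$ of a homology class to those of the opposite class. By (a), it preserves $A_0$ with its orientation, hence each half of $\Sigma$.

By Koebe's theorem, a half of $\Sigma$ is a circular domain $D$ bounded by the unit circle $A_0$, and $\iota$ is a M\"obius map. We normalize so that $\iota(\lambda)=-\lambda$, and choose the half for which the order in (a) is counterclockwise.

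\underline{\em Step 3: the embedding.} Let $M_T$ be the multiplier of $X$ under the period of $T$. In a rhombus of $T$, consider the two sides that are not rungs. By (c), the value of $X$ on one of them vanishes at $\alpha_T$ to higher order than on the rungs. The value on the other does so at $\alpha_{\overline T}$. By \eqref{eq:R}, these two values are orthogonal combinations of the values on the rungs. So the ratios of $X$ on the two rungs, at $\alpha_T$ and at $\alpha_{\overline T}$, have product $-1$.

A period of $T$ has an even number of rhombi. Hence $M_T(\alpha_{\overline T})=1/M_T(\alpha_T)=M_T(-\alpha_T)$. The points $\alpha_{\overline T}$ and $-\alpha_T$ lie in the same gap of $\ud\log M_T$, where $M_T$ is strictly monotone by Step 1. So $\alpha_{\overline T}=-\alpha_T$.

Give the rungs of each $T$ the direction $\alpha_T$. By (a), all faces become positively oriented rhombi. The angle around each vertex is a positive multiple of $2\pi$, and Euler's formula on the torus forces it to be $2\pi$. We obtain a periodic isoradial embedding of $G$.

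\underline{\em Step 4: the phases.} Let $\alpha$ be the direction of $\Es_{x_0}$, let $p_j\in A_j$ be the points of $P_{x_0}$, and let $c_j$ be the center of $A_j$. Set
\[
\chi(\lambda)=\frac{e^{r(\lambda)}}{\alpha-\lambda}\prod_{j=1}^g\frac{\lambda-p_j}{\lambda-c_j}.
\]
When $r=0$, the argument of $\chi n^{1/2}$, taken modulo $\pi$, has no winding on any circle. So the modified Dirichlet problem provides $r$ such that $\chi\in\cR_t$ for some $t$.

The definition of $\psi_x$ does not require $t$ to be admissible; take $\xb_0$ to be the decoration of $x_0$. By (c), \eqref{eq:order} and Lemma \ref{lem:szego}, we have $\chi X_x=\mu_x\psi_x$ with $\mu_x$ real and non-zero.

Consider the differentials $\omega_x=\mu_x^2\psi_x(\lambda)\psi_x(-\lambda)\ud\lambda$, placed on the edges $\Es_x$. As in Section \ref{sec:proof2}, they form a closed $1$-form on $\GR$, which is periodic because the multipliers cancel. Let $H_1,H_2$ be its sums along the two generating translations. By \eqref{eq:res}, a step in direction $\beta$ contributes a negative residue at $\beta$ and a positive one at $-\beta$. The steps along one side of a train-track lie in an open half-circle, so nothing cancels, and $(H_1,H_2)\ne(0,0)$.

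The $1$-form $\mu_x^2\psi_x(\lambda)\psi_x(-\lambda')$ is also closed. Sum it around a fundamental domain and let $\lambda'\to\lambda$. This gives $H_1\,\ud\log W=H_2\,\ud\log Z$. The differentials $H_1,H_2$ have at most simple poles, located at the $\alpha_T$, where one of $\ud\log Z$, $\ud\log W$ has a pole. With Step 1, it follows that
\[
\frac{H_1}{\ud\log Z}=\frac{H_2}{\ud\log W}
\]
is a non-zero holomorphic function near $\overline D$. On $A_j$ its argument is $t_j+t_{j'}$ modulo $\pi$, where $A_{j'}=-A_j$. A bounded open set cannot have its boundary on finitely many lines through the origin, so this function is constant. It is real on $A_0$, and therefore $t$ is admissible.

\underline{\em Step 5: the coupling constants.} The functions $\psi_x$ satisfy \eqref{eq:R} with the constants \eqref{eq:J}, and the functions $\mu_x\psi_x$ satisfy it with the given ones. In the $2\times2$ matrix sending $(F_z,F_{z'})$ to $(F_w,F_{w'})$, the product of the diagonal entries divided by the product of the two others is $-c^2/s^2$. This ratio does not change when rows and columns are rescaled. So the two families of coupling constants are equal. \qed

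\end{document}
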